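\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\fppf}{\mathrm{fppf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
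\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Perfectoid splitting and section rings]{Perfectoid splitting and section rings: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishizuka and Yoshikawa stated a correspondence between lim-perfectoid splitting of a projective scheme and the perfectoid singularities of its section ring. We show that its global-to-local direction is false in the Calabi--Yau case, for every prime $p$. We give short proofs of the local-to-global direction in full, and of the converse for Fano local complete intersections and for Calabi--Yau complete intersections of degree prime to $p$.
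\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective variety in characteristic $p$ is Frobenius split exactly when its section rings are $F$-pure; see \cite{SS10}. In mixed characteristic, $F$-purity is replaced by the perfectoid and lim-perfectoid purity of \cite{BMP24}. Ishizuka and Yoshikawa \cite{IY26b} studied global versions of these notions and compared them with the singularities of section rings. We revisit that comparison, in the following setting.

\begin{notation}\label{setting}
Let $(V,\varpi,k)$ be a discrete valuation ring of mixed characteristic $(0,p)$ with fraction field $K$. Let $X$ be a Cohen--Macaulay flat projective $V$-scheme with $H^0(X,\cO_X)=V$ and $d:=\dim X\ge2$.\footnote{If $d=1$, then $X=\Spec V$ and $R=V[t]$ are regular, and all the properties considered here hold.} Let $L$ be an ample line bundle such that $\omega_X\cong L^a$ for some $a\in\Z$. Put $R=\bigoplus_{j\ge0}H^0(X,L^j)$ and $\m=(\varpi,R_+)$. The absolute perfectoidization $R\to R_\perfd$ induces a map
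\[
\rho\colon H^{d+1}_\m(R)\to H^{d+1}_\m(R_\perfd).
\]
\end{notation}

\begin{definition}[\cite{IY26b}]
A morphism is \emph{ind-split} if it is a filtered colimit of split monomorphisms with the same source. The scheme $X$ is \emph{lim-perfectoid split} if $\cO_{\widehat X}\to\cO_{\widehat X,\perfd}$ is ind-split in $D_{\mathrm{qcoh}}(\widehat X)$, where $\widehat X$ is the $p$-adic completion. It is \emph{perfectoid split} if $\cO_X\to f_*\cO_Y$ is ind-split for some affine morphism $f\colon Y\to X$ with $\widehat Y$ perfectoid.
\end{definition}

The main theorem of \cite{IY26b}, Theorem~A there, concerns $a\in\{0,\pm1\}$ and makes three assertions.
\begin{enumerate}
\item[(I)] If $\rho$ is injective, then $X$ is lim-perfectoid split.
\item[(II)] The converse holds if $a=-1$, or if $a=0$ and $d\ge3$.
\item[(III)] In the situation of (II), the two splitting notions agree when $X$ is a complete intersection in a projective space.
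\end{enumerate}
This theorem cannot be proved at full strength, because (II) is false (Theorem~\ref{thmB}). We prove the following corrected form.

\begin{theoremA}\label{thmA}
In Notation~\ref{setting}, the following hold.
\begin{enumerate}
\item If $\rho$ is injective, then $X$ is lim-perfectoid split.
\item The converse holds in each of the following cases:
\begin{enumerate}
\item $a<0$ and the local rings of $X$ are complete intersections;
\item $a=0$, $R$ is a complete intersection, and the degree $(L^{d-1})$ of the fibers of $X$ is prime to $p$.
\end{enumerate}
\item Suppose that \textup{(a)} or \textup{(b)} holds and that $R$ is a complete intersection. Then $X$ is lim-perfectoid split if and only if it is perfectoid split, if and only if $R_\m$ is perfectoid pure.
\end{enumerate}
\end{theoremA}

Part (1) is (I), for arbitrary $a$. Part (3) with $L=\cO_X(1)$ gives (III) for all Fano complete intersections, and for the Calabi--Yau ones of degree prime to $p$, such as quartic surfaces when $p\ne2$.

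\begin{theoremA}\label{thmB}
For every prime $p$ there is an instance of Notation~\ref{setting}, with $d=3$, $a=0$ and $V$ finite over $\Z_p$, in which $X$ is perfectoid split, hence lim-perfectoid split, but $\rho$ is not injective. One can take for $X$ a product of two elliptic curves over $V$.

For odd $p$ there is also an instance in which $R$ is a Gorenstein normal domain and $R/\varpi R$ is $F$-pure.
\end{theoremA}

Two parts of the original statement are neither proved nor disproved here. They are (II) for Fano schemes that are not local complete intersections, and (III) for Calabi--Yau complete intersections of degree divisible by $p$. Their proofs in \cite{IY26b} use the step discussed in Remark~\ref{gap}.

Both theorems come from pulling back cohomology along the $\Gm$-torsor
\[
U:=\Spec R\smallsetminus V(R_+)\longrightarrow X .
\]
Functoriality of this pullback gives Theorem~\ref{thmA}(1). The pullback kills $c_1(L)$. In Theorem~\ref{thmB} we arrange that $c_1(L)$ modulo $p$ comes from an \'etale class generating $H^2(X,\cO_X/p)$. For Theorem~\ref{thmA}(2) we control the kernel of the pullback by descent along $U\to X$. We need neither graded perfectoidization, nor derived gradedwise completion, nor algebraization. The perfectoid input is recalled in Section~\ref{sec:prelim}, and no result of \cite{IY26a,IY26b} is used.

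Several of the ideas have appeared before. Ishizuka, Waldron and Yoshikawa \cite[Proposition~2.9]{IWY26} use $U$ to deduce lim-perfectoid splitting from the stronger hypothesis that the cone is lim-perfectoid pure. The duality criterion of Section~\ref{sec:split} is in \cite[\S3]{IY26b} and \cite[Theorem~2.6]{IWY26}; we include a proof. Encoding a grading by a coaction is taken from \cite{IY26a}. Proposition~\ref{vanishing} is a Kodaira-type vanishing in the spirit of Bhatt's \cite{Bha20,Bha25}, and its proof uses standard linkage and Koszul arguments. Heuer \cite{Heu21} observed that Picard groups of perfectoid spaces need not be $p$-divisible, which is the phenomenon behind Theorem~\ref{thmB}.

The second half of Theorem~\ref{thmB} also shows that inversion of adjunction \cite[Theorem~B]{BMP24} does not extend from complete intersections to Gorenstein rings. A $\Q$-Gorenstein example in which perfectoid purity does not deform is given in \cite{Def26}.

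\subsection*{Structure of this paper}
Section~\ref{sec:prelim} lists the results we quote, and Section~\ref{sec:split} translates splitting into cohomology. Section~\ref{sec:weights} contains the vanishing needed for Theorem~\ref{thmA}(2). Both theorems are proved in Section~\ref{sec:main}, and the appendix constructs a trace map. The proofs of Theorem~\ref{thmA}(1) and Theorem~\ref{thmB} can be read directly after Section~\ref{sec:split}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
\begin{enumerate}
\item Limits and tensor products of complexes are derived, and $C/^Lp$ is the cone of $p$ on $C$. We put
\[
R\Gamma_{(p)}(C)=\fib(C\to C[1/p])=\colim_n\,(C/^Lp^n)[-1].
\]
It depends only on the derived $p$-completion of $C$.
\item For a $V$-scheme $Z$ and a line bundle $M$ on $Z$, we write $R\Gamma(Z_\arc,M)$ for the cohomology of $\widehat Z$ in the $p$-adic arc topology of \cite[\S8]{BS22}. Finite surjections and fppf covers give arc covers.
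\item The cohomology groups of $R\Gamma_{(p)}R\Gamma(Z,M)$ and $R\Gamma_{(p)}R\Gamma(Z_\arc,M)$ are denoted by $H^i_{(p)}(Z,M)$ and $H^i_{(p)}(Z_\arc,M)$.
\end{enumerate}

\subsection{Absolute perfectoidization}

\begin{theorem}[{\cite[\S8 and Theorem~10.11]{BS22}, \cite[\S3]{BMP24}}]\label{arc}
\leavevmode
\begin{enumerate}
\item The $\Spf P$ with $P$ perfectoid form a basis of the arc topology, and $R\Gamma_\arc(\Spf P,\cO)=P$. Every such $P$ embeds in a product of perfectoid valuation rings, and so is reduced.
\item For a ring $S$ we have $S_\perfd=\lim_{S\to P}P=R\Gamma((\Spec S)_\arc,\cO)$, where $P$ runs over perfectoid $S$-algebras. In particular $S_\perfd\in D^{\ge0}$.
\item If $S'$ is a localization of $S$, then $S'\otimes_SS_\perfd\to S'_\perfd$ is an isomorphism after derived $p$-completion.
\item If $B$ is finite locally free over a perfectoid ring, then $B_\perfd$ is a perfectoid ring, initial among perfectoid $B$-algebras.
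\end{enumerate}
\end{theorem}

The sheaf $\cO_{\widehat X,\perfd}$ takes the value $B_\perfd$ on the completion of an affine open $\Spec B$. Hence $R\Gamma(\widehat X,M\otimes\cO_{\widehat X,\perfd})=R\Gamma(X_\arc,M)$.

The next theorem is used only for parts (2) and (3) of Theorem~\ref{thmA}.

\begin{theorem}[{\cite[Theorem~A and \S4]{BMP24}}]\label{lci}
Let $(S,\mathfrak n)$ be a Noetherian local complete intersection with $p\in\mathfrak n$.
\begin{enumerate}
\item $H^i_{\mathfrak n}(S_\perfd)=0$ for $i<\dim S$.
\item If $H^{\dim S}_{\mathfrak n}(S)\to H^{\dim S}_{\mathfrak n}(S_\perfd)$ is injective, then $S$ is perfectoid pure, that is, it has a pure map to a perfectoid ring.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{depth}
Let $S$ be a Noetherian ring whose local rings are complete intersections, and let $J$ be an ideal containing $p$. Then $H^i_J(S_\perfd)=0$ for $i<\operatorname{ht}J$.
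\end{corollary}

\begin{proof}
Take the least $i$ with $H^i_J(S_\perfd)\ne0$, and an associated prime $\q\supseteq J$ of this module. By Theorem~\ref{arc}(3),
\[
H^i_\q((S_\q)_\perfd)=H^0_\q(H^i_J(S_\perfd)_\q)\neq0.
\]
Thus $i\ge\operatorname{ht}\q$ by Theorem~\ref{lci}(1).
\end{proof}

\section{Perfectoid splitting}\label{sec:split}

We work in Notation~\ref{setting}. The right adjoint of $R\Gamma(X,-)$ sends the injective module $K/V$ to $R\Gamma_{(p)}(\omega_X)[d]$, by Grothendieck duality. Since $\omega_X$ is invertible, this gives
\begin{equation}\label{dual}
\Hom(\cG,R\Gamma_{(p)}\cO_X)=\Hom_V(H^d(X,\cG\otimes\omega_X),K/V)
\end{equation}
for $\cG\in D_{\mathrm{qcoh}}(X)$. For $\cG=R\Gamma_{(p)}\cF$ with $\cF$ coherent, it reads
\begin{equation}\label{dualcoh}
\Hom(\cF,\cO_X)\otimes_V\widehat V=\Hom_V(H^d_{(p)}(X,\cF\otimes\omega_X),K/V).
\end{equation}

\begin{proposition}\label{criterion}
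\leavevmode
\begin{enumerate}
\item $X$ is lim-perfectoid split if and only if
\[
\theta\colon H^d_{(p)}(X,\omega_X)\to H^d_{(p)}(X_\arc,\omega_X)
\]
is injective. In this case $X$ is reduced.
\item A map $\cO_X\to\cF$ of quasi-coherent sheaves is ind-split if $H^d_{(p)}(X,\omega_X)\to H^d_{(p)}(X,\cF\otimes\omega_X)$ is injective.
\item If $X$ is perfectoid split, then it is lim-perfectoid split.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor $H^d_{(p)}(\widehat X,-\otimes\omega_X)$ commutes with filtered colimits, so it sends ind-split maps to injections. Conversely, suppose that $\theta$ is injective. The complex $\cG=R\Gamma_{(p)}\cO_{\widehat X,\perfd}$ is quasi-coherent on $X$ by Theorem~\ref{arc}(3). By \eqref{dual}, the identity of $R\Gamma_{(p)}\cO_X$ extends to $\cG$. Completing gives a retraction of $\cO_{\widehat X}\to\cO_{\widehat X,\perfd}$.

In particular, for an affine open $\Spec B$, the ring $\widehat B$ embeds in the reduced ring $H^0(B_\perfd)$. So $X$ is reduced at its closed points, and hence everywhere.

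(2) The sheaf $\cF$ is the filtered union of its coherent subsheaves containing the image of $\cO_X$, and each of them satisfies the hypothesis. For coherent $\cF$, the map $\Hom(\cF,\cO_X)\to V$ is surjective by \eqref{dualcoh} and faithful flatness of $\widehat V$.

(3) Let $Y\to X$ give a perfectoid splitting. The maps $H^{d-1}(X,\omega_X/p^n)\to H^{d-1}(\widehat Y,\omega_X\otimes\cO_{\widehat Y}/p^n)$ are injective. Their colimit over $n$ factors through $\theta$, because $\widehat Y$ is perfectoid.
\end{proof}

For $C\in D(R)$ there is a fiber sequence
\begin{equation}\label{triangle}
R\Gamma_\m(C)\to R\Gamma_{(p)}(C)\to R\Gamma_{(p)}R\Gamma(U,\widetilde C).
\end{equation}
For $C=R$ it gives $H^{d+1}_\m(R)=H^d_{(p)}(U,\cO)=\bigoplus_{j\in\Z}H^d_{(p)}(X,L^j)$, since $d\ge2$. For $C=R_\perfd$, the last term is $R\Gamma_{(p)}R\Gamma(U_\arc,\cO)$ by Theorem~\ref{arc}(3). The line bundle $\omega_X\cong L^a$ is trivialized on $U$, so pullback gives a commutative diagram
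\begin{equation}\label{square}
\begin{tikzcd}[column sep=small]
H^d_{(p)}(X,\omega_X)\arrow[r,hook]\arrow[d,"\theta"]&H^d_{(p)}(U,\cO)\arrow[r,"\cong"]\arrow[d]&H^{d+1}_\m(R)\arrow[d,"\rho"]\\
H^d_{(p)}(X_\arc,\omega_X)\arrow[r]&H^d_{(p)}(U_\arc,\cO)\arrow[r]&H^{d+1}_\m(R_\perfd).
\end{tikzcd}
\end{equation}
The top row is the inclusion of the part of degree $a$.

\section{Weights in local cohomology}\label{sec:weights}

\subsection{The weight-zero operator}
We do not put a grading on $R_\perfd$. A single endomorphism, which plays the role of projection to degree zero, is enough.

\begin{construction}
Let $T$ be a $\Z[1/p]$-graded $V$-algebra and $N$ a bounded complex of flat graded $T$-modules. Put $N_\perfd=N\otimes_TT_\perfd$. If $P$ is a perfectoid $T$-algebra, then the completed group ring $P\langle u^{\pm1/p^\infty}\rangle$ is perfectoid. It receives a map from $T$ given by $r\mapsto ru^{\deg r}$. Theorem~\ref{arc}(2) therefore gives a map
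\[
\lambda\colon T_\perfd\to T^\natural:=\lim_PP\langle u^{\pm1/p^\infty}\rangle,
\]
linear over the coaction $T\to T[u^{\pm1/p^\infty}]$. Tensor $\lambda$ with the coaction $n\mapsto nu^{\deg n}$ of $N$, and then apply the constant-term map $T^\natural\to\lim_PP=T_\perfd$. The result is a $V$-linear endomorphism
\[
e\colon N_\perfd\to N\otimes_TT^\natural\to N_\perfd,
\]
natural in the pair $(T,N)$. Tensoring $N$ with a \v Cech complex, we see that $e$ also acts on local cohomology with respect to finitely generated homogeneous ideals.
\end{construction}

\begin{lemma}\label{weights}
The following identifications hold, naturally in $(T,N)$.
\begin{enumerate}
\item If the gradings of $T$ and $N$ are concentrated in degree $0$, then $e=\mathrm{id}$.
\item If $T$ is nonnegatively graded and $N=T(b)$ with $b<0$, then $e=0$.
\item If $T$ is nonnegatively graded and $N=T$, then $e$ is induced by the ring map $T\to T_0\to T$.
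\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\lambda$ is the inclusion of the constants. In (2) and (3), $\lambda$ factors through $\lim_PP\langle u^{1/p^\infty}\rangle$, and $e$ takes the coefficient of $u^b$. This coefficient is zero for $b<0$. For $b=0$ it is given by the ring map that kills all positive powers of $u$.
\end{proof}

\subsection{Vanishing in negative weights}

\begin{proposition}\label{vanishing}
Let $T=R[t_1^{\pm1},\dots,t_m^{\pm1}]$ with $\deg t_i=0$. Assume that $R$ is a complete intersection, or that $a<0$ and $X$ is a local complete intersection. Then $e$ is nilpotent on $H^i_\m(T(a)_\perfd)$ for $i\le d$.
\end{proposition}

\begin{proof}
If $R$ is a complete intersection, these groups vanish by Corollary~\ref{depth}. This is the only case needed for Theorem~\ref{thmA}(3). We turn to the second case.

\emph{Step 1: complete intersections containing the cone.}
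Write $R=A/I$, where $A$ is a polynomial ring over $V$ in variables of positive degree, and let $c=\operatorname{ht}I$. Let $\q\subset A$ be the homogeneous prime of a closed point of $X$. We claim that there are a homogeneous regular sequence $f_1,\dots,f_c\in I$ and a homogeneous $s\in A_+\smallsetminus\q$ with $sI\subseteq(f_1,\dots,f_c)$.

Choose homogeneous generators $h_1,\dots,h_c\in I$ of $I_\q$. As $L$ is an ample line bundle, $A\smallsetminus\q$ contains homogeneous elements of every large degree. Successively put $f_j=v_jh_j+w_j$, in a large and divisible degree, with $v_j\notin\q$ and $w_j\in\q I$. For dimension reasons, no component of $V(\varpi,f_1,\dots,f_{j-1})$ lies in $V(I)$. By Serre vanishing on $\Proj A$, we can thus choose $w_j$ so that $f_j$ vanishes identically on none of these components. The $f_j$ then form a regular sequence generating $I_\q$, and the claim follows.

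Choose finitely many such elements $s_1,\dots,s_r$ with no common zero on $X$. Fix a power $q$ of $p$ so large that the numbers $\delta_j=2^{j-1}\deg(s_j)/q$ have sum less than $1$.

\emph{Step 2: annihilators of small degree.}
Apply arc descent to the cover
\[
T\to T[\sigma_1,\dots,\sigma_r]/(\sigma_1^q-s_1,\dots,\sigma_r^q-s_r).
\]
By the resulting first-quadrant spectral sequence, we may replace $T$ by a tensor power $S$ of this cover. Let $\sigma_j\in S$ come from the first factor. We claim that $\sigma_j$ kills $H^i_\m(S_\perfd)$ for $i\le d$.

Let $f_1,\dots,f_c$ be the sequence attached to $s_j$. The ring $S$ is obtained from $A/I$ by adjoining Laurent variables and $q$-th roots. The same adjunctions over $A/(f_1,\dots,f_c)$ give a complete intersection $S'$, in which $\m=(\varpi,A_+)$ has height at least $d+1$. By Corollary~\ref{depth}, $H^i_\m(S_\perfd)$ embeds in $H^i_\m(C)$ for $i\le d$, where $C$ is the cone of $S'_\perfd\to S_\perfd$. Now $\Spec S'$ is the union of the closed subschemes $\Spec S$ and $\Spec S'/\sigma_j$. Arc descent for this closed cover identifies $C$ with the cone of $(S'/\sigma_j)_\perfd\to(S/\sigma_j)_\perfd$. This is a complex of $S'/\sigma_j$-modules, which proves the claim.

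\emph{Step 3: Koszul complexes.}
Let $N_0$ be the extended \v Cech complex of $S(a)$ on $p,\sigma_1,\dots,\sigma_r$. Define
\[
N_j=\fib\bigl(\sigma_j^{2^{j-1}}\colon N_{j-1}\to N_{j-1}(\delta_j)\bigr),\qquad H^i_j=H^i((N_j)_\perfd).
\]
Thus $H^i_0=H^i_\m(S(a)_\perfd)$. The long exact sequences show, by induction on $j$, that for $i\le d$ the map $H^i_j\to H^i_{j-1}$ is surjective and every $\sigma_l^{2^j}$ kills $H^i_j$. So it suffices to show that $e$ is nilpotent on $H^i_r$.

A Koszul complex on powers of the $\sigma_j$ becomes acyclic when any $\sigma_j$ is inverted. Hence $N_r$ is quasi-isomorphic to $R\Gamma_{(p)}$ of such a Koszul complex of $S(a)$. Its terms are sums of modules $S(b)$ with $b\le a+\sum_j\delta_j<0$. Lemma~\ref{weights}(2) completes the proof.
\end{proof}

\section{Local-global correspondence}\label{sec:main}

\subsection{Local-to-global correspondence}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
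If $\rho$ is injective, then so is $\theta$, by \eqref{square}. Apply Proposition~\ref{criterion}(1).
\end{proof}

\begin{proposition}\label{cover}
If $H^{d+1}_\m(R)\to H^{d+1}_\m(P)$ is injective for a perfectoid $R$-algebra $P$, then $X$ is perfectoid split.
\end{proposition}

\begin{proof}
The scheme $Y=U\times_{\Spec R}\Spec P$ is affine over $U$, hence over $X$. Its completion is open in $\Spf P$, hence perfectoid. By \eqref{triangle}, the injection $H^d_{(p)}(X,\omega_X)\to H^{d+1}_\m(P)$ factors through $H^d_{(p)}(Y,\omega_X\otimes\cO_Y)$. Apply Proposition~\ref{criterion}(2).
\end{proof}

\subsection{Global-to-local correspondence}
We refer to the cases (a) and (b) of Theorem~\ref{thmA}(2).

\begin{proposition}\label{kernel}
Let $x\in H^d_{(p)}(X_\arc,\omega_X)$ map to zero in $H^{d+1}_\m(R_\perfd)$. In case \textup{(a)}, $x=0$. In case \textup{(b)}, $x$ comes from $H^d_{(p)}((B\Gm)_\arc,\cO)$ by pullback along the map classifying $U\to X$.
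\end{proposition}

\begin{proof}
Let $\Spec T^\bullet$ be the nerve of the action of $\Gm$ on $\Spec R$. Thus $T^m=R[t_1^{\pm1},\dots,t_m^{\pm1}]$, and the cosimplicial maps respect the grading with $\deg t_i=0$. The equivariant module $R(a)$ gives a cosimplicial graded module $N^\bullet$ with $N^m=T^m(a)$. Removing $V(R_+)$ leaves the \v Cech nerve of $U\to X$, on which $N^\bullet$ is the pullback of $\omega_X$. Totalizing \eqref{triangle} and using arc descent, we obtain a fiber sequence
\[
\Phi\to Q\to R\Gamma_{(p)}R\Gamma(X_\arc,\omega_X),
\]
where $\Phi=\Tot R\Gamma_\m(N^\bullet_\perfd)$ and $Q=\Tot R\Gamma_{(p)}(N^\bullet_\perfd)$.

The operator $e$ acts on this sequence. It is the identity on the last term, by Lemma~\ref{weights}(1). Indeed, over $W=D_+(f)$ the descent isomorphism is induced by the map of graded pairs $(\cO_X(W),\omega_X(W))\to(T^\bullet[1/f],N^\bullet[1/f])$, whose source is in degree $0$.

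Consider the first-quadrant spectral sequence
\[
E_1^{m,i}=H^i_\m(N^m_\perfd)\Longrightarrow H^{m+i}(\Phi).
\]
By hypothesis, the boundary $\partial x$ lies in the kernel of $H^{d+1}(\Phi)\to E_1^{0,d+1}$. This kernel has a finite filtration by subquotients of terms with $i\le d$. So $e$ is nilpotent on it, by Proposition~\ref{vanishing}. Since $e\partial x=\partial x$, we get $\partial x=0$.

Thus $x$ is the image of some $y\in H^d(Q)$, and therefore of $e^ly$ for every $l$. In case (a), $e$ is nilpotent on $H^d(Q)$ by Lemma~\ref{weights}(2), so $x=0$. In case (b), Lemma~\ref{weights}(3) shows that $ey$ comes from $\Tot R\Gamma_{(p)}((T^\bullet_0)_\perfd)$, and $\Spec T_0^\bullet$ is the nerve presenting $B\Gm$ over $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Suppose that $X$ is lim-perfectoid split and that $\ker\rho\ne0$. By Proposition~\ref{criterion}(1), $X$ is reduced, so $H^0(X,L^j)=0$ for $j<0$. By \eqref{dualcoh}, the dual of $H^{d+1}_\m(R)_j$ is $H^0(X,L^{a-j})\otimes\widehat V$. Hence $H^{d+1}_\m(R)$ vanishes in degrees above $a$, and every nonzero homogeneous element has a nonzero multiple in degree $a$. Apply this to the lowest component of a nonzero element of $\ker\rho$. We find
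\[
0\ne\xi\in\ker\rho\cap H^d_{(p)}(X,\omega_X).
\]
The class $x=\theta(\xi)$ is nonzero and satisfies the hypothesis of Proposition~\ref{kernel}. In case (a) this is a contradiction.

In case (b), put $n=d-1$. By prime avoidance, there are $n+1$ homogeneous elements of $R_+$, of degrees prime to $p$, with no common zero on $X$. After taking powers they have a common degree $r$ prime to $p$. They define a finite map $g\colon X\to\PP^n_V$ with $g^*\cO(1)=L^r$. It is flat because $X$ is Cohen--Macaulay, and its degree $\delta=r^n(L^n)$ is prime to $p$.

The $r$-th power map $B\Gm\to B\Gm$ is a $\mu_r$-gerbe and $r$ is invertible, so it induces an isomorphism on the arc cohomology of $\cO$. Proposition~\ref{kernel} therefore gives $x=g^*z$ for some $z\in H^d_{(p)}((\PP^n_V)_\arc,\cO)$. By Lemma~\ref{trace}, $\delta z=\operatorname{Tr}(x)$ is the image of the ordinary trace of $\xi$. That trace lies in $H^d_{(p)}(\PP^n_V,\cO)=H^d_{(p)}(V)=0$. So $z=0$ and $x=0$, again a contradiction.
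\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(3)]
If $X$ is lim-perfectoid split, then $\rho$ is injective by (2). So $R_\m$ is perfectoid pure, by Theorems~\ref{arc}(3) and~\ref{lci}(2). If $R_\m$ is perfectoid pure, then $X$ is perfectoid split by Proposition~\ref{cover}. The remaining implication is Proposition~\ref{criterion}(3).
\end{proof}

\subsection{Counterexamples}
In this subsection $V$ is the ring of integers of a finite \emph{ramified} extension $K/\Q_p$ containing a primitive $p$-th root of unity $\zeta$. Let $\iota\colon\Z/p\to\mu_p$ be the map of $V$-group schemes with $1\mapsto\zeta$.

\begin{lemma}\label{kill}
Let $Z$ be a $V$-scheme of finite type and $\eta\in H^i_\et(Z,\Z/p)$. If $\iota(\eta)=0$ in $H^i_\fppf(Z,\mu_p)$, then the image of $\eta$ in $H^i(Z_\arc,\cO/^Lp)$ is killed by $\varpi$.
\end{lemma}

\begin{proof}
We work with arc sheaves, on the basis of perfectoid rings. These rings are reduced, and $p$ divides a power of $\varpi$. So the image sheaf $\varpi\cO\subseteq\cO$ has no $p$-torsion. Taking cones of $p$ in the sequence $\Z\xrightarrow{1\mapsto\varpi}\varpi\cO\to\cO$, we factor $\varpi$ times the natural map $\Z/p\to\cO/^Lp$ as
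\[
\Z/p\xrightarrow{\ \psi\ }\varpi\cO/p\varpi\cO\longrightarrow\cO/^Lp .
\]
Since fppf covers are arc covers, $\iota(\eta)$ also vanishes in arc cohomology. It therefore suffices to factor $\psi$ through $\iota$.

The map $\iota$ is surjective as a map of arc sheaves. Indeed, for $x\in\mu_p(P)$ we have $\prod_j(x-\zeta^j)=0$, so the closed subschemes $\{x=\zeta^j\}$ cover $\Spec P$. Moreover $\ker\iota\subseteq\ker\psi$. Indeed, if $\zeta^j=1$ in $P$ for some $j\not\equiv0\pmod p$, then $\varpi$ is nilpotent in $P$, hence zero.
\end{proof}

\begin{proposition}\label{obstruction}
Let $X$ be as in Notation~\ref{setting}, with $d=3$, $\omega_X\cong\cO_X$ and $H^2(X,\cO_X)\cong V$. Suppose that $\eta\in H^2_\et(X,\Z/p)$ has the following properties:
\begin{enumerate}
\item its image $\bar\eta$ generates $H^2(X,\cO_X/p)\cong V/p$;
\item the image of $\iota(\eta)$ in $H^2(X,\Gm)$ is zero.
\end{enumerate}
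Then there is an ample line bundle $L$ for which $\rho$ is not injective.
\end{proposition}

\begin{proof}
By (2) and the fppf Kummer sequence, $\iota(\eta)=c_1(L)$ in $H^2_\fppf(X,\mu_p)$ for some line bundle $L$. After tensoring with the $p$-th power of a sufficiently ample bundle, $L$ is ample. As $L$ is trivial on $U$, Lemma~\ref{kill} shows that $\varpi\bar\eta$ maps to zero in $H^2(U_\arc,\cO/^Lp)$.

On the other hand, $\varpi\bar\eta\ne0$ because $V$ is ramified. The map $H^2(X,\cO_X/p)\to H^3_{(p)}(X,\cO_X)$ is the injection $V/p\to K/V$, $1\mapsto1/p$. So $\varpi\bar\eta$ gives a nonzero element of the upper left corner of \eqref{square} that vanishes in $H^3_{(p)}(U_\arc,\cO)$. Its image in $H^4_\m(R)$ is a nonzero element of $\ker\rho$.
\end{proof}

The next lemma uses the familiar anticanonical tower of an ordinary abelian scheme.

\begin{lemma}\label{ordinary}
An abelian scheme $X$ over $V$ with ordinary special fiber is perfectoid split.
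\end{lemma}

\begin{proof}
Let $\overline V$ be the ring of integers of $\overline K$, and put $X_0=X_{\overline V}$. Given $X_n$, choose a subgroup $C_n\subset X_n[p](\overline V)$ mapping isomorphically onto $X_n[p](\bar k)$, and put $X_{n+1}=X_n/C_n$. Multiplication by $p$ on $X_n$ factors through an isogeny $X_{n+1}\to X_n$. Its kernel $X_n[p]/C_n$ is isomorphic to $\mu_p^g$, where $g$ is the relative dimension. Let $Y=\lim_nX_n$, which is affine over $X$.

The structure sheaf of a $\mu_p^g$-torsor is graded, with the structure sheaf of the base as its degree zero part. So $\cO_{X_0}\to\cO_{X_n}$ splits. This splitting descends to all sufficiently large finite extensions $V'$ of $V$, and $V\to V'$ splits too. Hence $\cO_X\to\cO_Y$ is ind-split.

Modulo $p$, the subgroup $\mu_p^g\subset X_{n+1}$ is killed by Frobenius and has the order of the Frobenius kernel. So $X_{n+1}\to X_n$ reduces to the relative Frobenius over $\overline V/p$. Let $\Spec B\subset Y$ be the preimage of an affine open of $X$. Passing to the colimit, the relative Frobenius of $B/p$ over $\overline V/p$ is an isomorphism. Equivalently, Frobenius maps $B/p^{1/p}$ isomorphically onto $B/p$. Since $B$ has no $p$-torsion, $\widehat B$ is perfectoid by \cite[Lemma~3.10]{BMS18}.
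\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $E$ be an elliptic curve over $V$ with ordinary reduction. Enlarge $V$ so that $E[p](V)\cong(\Z/p)^2$. Of the $p+1$ subgroups of order $p$, all but one inject into $E(k)$. Choose two distinct such subgroups $C_1,C_2$, and put
\[
E_i=E/C_i,\qquad X=E_1\times_VE_2 .
\]
By Lemma~\ref{ordinary}, $X$ is perfectoid split. The \'etale $\Z/p$-torsors $E\to E_i$ pull back to classes $\alpha_i\in H^1_\et(X,\Z/p)$. We check the conditions of Proposition~\ref{obstruction} for $\eta=\alpha_1\cup\alpha_2$.

The torsor $E_{\bar k}\to E_{i,\bar k}$ is connected. By the Artin--Schreier sequence, its class is nonzero in $H^1(E_{i,\bar k},\cO)$. Condition (1) follows from the K\"unneth formula and Nakayama's lemma.

For condition (2), first work over $\overline K$, where $\iota$ is an isomorphism. The mod $p$ cohomology of an abelian variety over $\overline K$ is the exterior algebra on $H^1$. The natural map $\gamma\colon E_{\overline K}\to X_{\overline K}$ is a closed immersion, because $C_1\cap C_2=0$. Being injective on $p$-torsion, it induces a surjection on $H^1$, and so on $H^2$. By the projection formula, the class $[\Gamma]\in H^2_\et(X_{\overline K},\Z/p)$ of its image $\Gamma$ is nonzero. Moreover
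\[
[\Gamma]\cup\alpha_i=\gamma_*\gamma^*\alpha_i=0\qquad(i=1,2),
\]
since a torsor becomes trivial on itself. The classes $\alpha_1,\alpha_2$ are linearly independent, and a $2$-form annihilated by both is a multiple of $\alpha_1\cup\alpha_2$. So $\eta$ is a multiple of the divisor class $[\Gamma]$, and its image in $H^2(X_{\overline K},\Gm)$ is zero.

After enlarging $K$, its image in $H^2(X_K,\Gm)$ is zero. As $X$ is regular and integral, $H^2(X,\Gm)\to H^2(X_K,\Gm)$ is injective \cite[Corollaire~1.8]{Gro68}. This gives condition (2) and proves the first assertion.

Now let $p$ be odd, and let $\nu\colon X\to Z=X/\{\pm1\}$ be the quotient. Then $Z$ is a normal flat projective family of Kummer surfaces with $A_1$-singularities, and $\omega_Z\cong\cO_Z$. It is perfectoid split, because $\cO_Z$ is a summand of $\nu_*\cO_X$. The cohomology of $Z$ with coefficients in $\cO$, $\cO/p$ or $\Z/p$ is the invariant part of that of $X$. Since $[-1]^*\alpha_i=-\alpha_i$, the class $\eta$ descends to $Z$ and satisfies (1) there. Its image in $H^2(Z,\Gm)$ is killed by $p$. It is also killed by $2$, because it vanishes on $X$ and we have the norm $\nu_*\Gm\to\Gm$. So (2) holds as well, and Proposition~\ref{obstruction} gives an ample $L$ on $Z$ for which $\rho$ is not injective.

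The section ring $R$ of $(Z,L)$ is a normal domain. For every $j\in\Z$ we have $H^1(Z_k,L^j)=H^1(X_k,\nu^*L^j)^{\{\pm1\}}=0$. Indeed, $H^1(X_k,\nu^*L^j)=0$ for $j\ne0$, and $-1$ acts by $-1$ when $j=0$. Hence $R/\varpi R$ is the section ring of $Z_k$ and is Cohen--Macaulay. It is Gorenstein because $\omega_{Z_k}$ is trivial, and so $R$ is Gorenstein. Finally, the ordinary abelian surface $X_k$ is Frobenius split. So $Z_k$ is Frobenius split, and $R/\varpi R$ is $F$-pure.
\end{proof}

\begin{remark}\label{gap}
The proof of (II) in \cite{IY26b} rests on Theorem~B there, which uses a description of $\cO_{\widehat X,\perfd}(j)$ taken from \cite{IY26a}. It identifies the last term of \eqref{triangle}, for $C=R_\perfd$, with a direct sum in which $R\Gamma_{(p)}R\Gamma(X_\arc,L^j)$ is the summand of degree $j\in\Z$. A class in $H^d_{(p)}(X,\omega_X)$ that survives on $X_\arc$ would then survive on $U_\arc$. The class $\varpi\bar\eta$ above does not.
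\end{remark}

\appendix
\section{Traces for finite flat morphisms}

\begin{lemma}\label{trace}
Let $g\colon Z\to W$ be a finite locally free morphism of degree $\delta$ between $V$-schemes of finite type. There is a map $\operatorname{Tr}\colon R\Gamma(Z_\arc,\cO)\to R\Gamma(W_\arc,\cO)$, compatible with the ordinary trace $g_*\cO_Z\to\cO_W$, such that $\operatorname{Tr}\circ g^*=\delta$.
\end{lemma}

\begin{proof}
For a perfectoid $\Spf P\to\widehat W$, let $B$ be the finite locally free $P$-algebra obtained from $g$. By Theorem~\ref{arc}(4), the arc pushforward $Rg_*\cO$ is the sheaf $P\mapsto B_\perfd$, in degree $0$. We construct a map from this sheaf to $\cO$.

Recall that $P$-algebra maps $\tau_1,\dots,\tau_\delta\colon B\to P$ form a \emph{full set of sections} if, after every base change, each $b\in B$ has characteristic polynomial $\prod_i(t-\tau_i(b))$. Such tuples are represented by a closed subscheme of the $\delta$-fold fiber power of $\Spec B$ over $\Spec P$ \cite[\S\S1.8--1.9]{KM85}. Over an algebraically closed field, they are the lists of the points of the fiber, counted with multiplicity. So this subscheme is finite and surjective over $\Spec P$, and full sets of sections exist arc-locally.

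Each $\tau_i$ extends uniquely to $B_\perfd$, and we put $\operatorname{Tr}=\sum_i\tau_i$. To see that the sum does not depend on the tuple, we may assume by Theorem~\ref{arc}(1) that $P$ is a valuation ring. The tuple is then unique up to order. So the local maps glue. The resulting map is the ordinary trace on $B$, and in particular is multiplication by $\delta$ on $P$.
\end{proof}

\end{document}
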